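# The reliability function of channel resolvability at all rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal error exponent of Han–Verdú channel resolvability in total variation, for every discrete memoryless channel and every finite classical–quantum channel. The formula is single-letter and covers all rates. It has up to three parts: a curve equal to the strong converse exponent of channel coding, a segment of slope 1/2, and a high-rate part governed by the singular values of the channel. Random coding is optimal on the first two parts and strictly suboptimal on the third. The proof also gives the exact strong converse exponent of identification via channels. For soft covering of a product target, we obtain a bound that dominates both random coding and the recent bounds of He, Pradhan and Winter.

## 1. Problem and results

### 1.1 Setting

A channel assigns a density operator $\rho_x$ on a finite-dimensional space $\mathcal H$ to each letter $x$ of a finite alphabet $\mathcal X$. A discrete memoryless channel (DMC) is the case $\rho_x=\operatorname{diag}W(\cdot|x)$. For a word $x\in\mathcal X^n$, put $\rho_x=\rho_{x_1}\otimes\dots\otimes\rho_{x_n}$. For a real function $a$ and distributions $\mu,q$ on words, put
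$$W(a)=\sum_xa(x)\rho_x,\qquad d(\mu,q)=\tfrac12\|W(\mu)-W(q)\|_1 .$$
Logarithms are natural. We write $\mathcal P(S)$ for the distributions on $S$ and $T_t$ for the set of words of type $t$.

A *weighted code* of size $M$ is a distribution $q$ supported on at most $M$ words. A *uniform code* of size $M$ is a distribution $q$ with $Mq$ integer-valued. For $S\subseteq\mathcal X^n$, define
$$\Delta^{\rm w}(S,M)=\max_{\mu\in\mathcal P(S)}\ \min_q\, d(\mu,q),$$
where $q$ ranges over weighted codes of size $M$ on $S$. Define $\Delta^{\rm u}(S,M)$ in the same way with uniform codes. Thus $\Delta^{\rm u}(\mathcal X^n,M)$ is the resolvability error of Han and Verdú [2]. For a single target $\mu$, we write $\Delta^{\rm w}(\mu,M)$ and $\Delta^{\rm u}(\mu,M)$ for the minima over codes on $\mathcal X^n$.

An *identification code* on $S$ consists of $\mu_1,\dots,\mu_L\in\mathcal P(S)$ and tests $0\le D_i\le I$. For a DMC this allows randomized decisions. Its *advantage* is
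$$\min_i\operatorname{tr}W(\mu_i)D_i-\max_{i\ne j}\operatorname{tr}W(\mu_j)D_i ,$$
which is one minus the sum of the two error probabilities. Let $\operatorname{Adv}(S,L)$ be the largest advantage.

### 1.2 Previous results

Soft covering originates with Wyner [3]. The threshold rate for resolvability and for identification is the channel capacity [2, 4, 5, 6].

Hayashi [7] and Oohama [8] gave lower bounds on the resolvability exponent, and Oohama deduced an exponential strong converse for identification. The exact exponent of *random* codes was found by Yagli and Cuff [9] for DMCs; see also Yassaee [10]. For classical–quantum channels it is due to Cheng and Gao [11] and to Cheng, Gao, Li and Qiu [12]. The converses in [9, 10, 12] apply only to the random ensemble. Singh [13] used weighted Euclidean geometry to prove strong converse bounds for identification.

He, Pradhan and Winter [1] studied *optimal* codes for a product target. They found the strong converse exponent, and exact error exponents for noiseless channels with weighted codes. For noisy channels they improved on random coding at rates above the input entropy. They also gave a converse, which does not meet the achievability bounds in general.

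To my knowledge, the optimal resolvability exponent of a general noisy channel was not known on any interval of rates just above capacity. The same is true of the strong converse exponent of identification.

### 1.3 Main theorem

For $\alpha>1$, let
$$D_\alpha(\rho\|\sigma)=\frac1{\alpha-1}\log\operatorname{tr}\big(\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}}\big)^\alpha,\qquad \chi_\alpha(P)=\inf_\sigma\sum_xP(x)D_\alpha(\rho_x\|\sigma).$$
Throughout, $\sigma$ ranges over positive definite states. For an input distribution $\pi$, define
$$K_{\pi,\sigma}:\mathbb R^{\mathcal X}\to\operatorname{Herm}(\mathcal H),\qquad K_{\pi,\sigma}v=\sigma^{-1/4}\,W(\sqrt\pi\,v)\,\sigma^{-1/4}.$$
The target space has the Hilbert–Schmidt inner product. For $p>0$, let $\|K\|_p$ be the $\ell_p$ (quasi-)norm of the singular values of $K$. For a DMC it suffices to take $\sigma=\operatorname{diag}Q$ (Section 8), and then $K_{\pi,\sigma}$ is the matrix $\sqrt{\pi(x)}\,W(y|x)/\sqrt{Q(y)}$.

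We treat two cases together.

**Unconstrained inputs.** Here $S_n=\mathcal X^n$ and
$$\Lambda(s)=\begin{cases}s\,\sup_P\chi_{1/(1-s)}(P),&0<s<\frac12,\\[2pt] \sup_\pi\inf_\sigma\log\|K_{\pi,\sigma}\|_{1/s},&s\ge\frac12.\end{cases}$$

**Composition $P$.** Here $S_n=T_{P_n}$ for $n$-types $P_n\to P$, and $\Lambda(s)$ stands for
$$\Lambda(s,P)=\begin{cases}s\,\chi_{1/(1-s)}(P),&0<s<\frac12,\\[2pt] \inf_{\pi>0,\,\sigma}\big\{\log\|K_{\pi,\sigma}\|_{1/s}+\frac12D(P\|\pi)\big\},&s\ge\frac12.\end{cases}$$

In both cases put $\Lambda(0)=0$ and
$$E^{\rm u}(R)=\sup_{0\le s\le1}\{sR-\Lambda(s)\},\qquad E^{\rm w}(R)=\sup_{s\ge0}\{sR-\Lambda(s)\}.$$
Let $R_\infty=\sup\{R:E^{\rm w}(R)<\infty\}$. For composition $P$ we also write $E^{\rm w}(R,P)$.

**Theorem 1.** The function $\Lambda$ is convex. Let $R>0$, $M_n=\lceil e^{nR}\rceil$ and $L_n=\lceil\exp(e^{nR})\rceil$.

(a) If the states $\rho_x$ are not all equal (for composition $P$, those with $P(x)>0$), then
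$$\lim_{n\to\infty}-\tfrac1n\log\Delta^{\rm u}(S_n,M_n)=E^{\rm u}(R).$$

(b) If $R\ne R_\infty$, then
$$\lim_{n\to\infty}-\tfrac1n\log\Delta^{\rm w}(S_n,M_n)=\lim_{n\to\infty}-\tfrac1n\log\operatorname{Adv}(S_n,L_n)=E^{\rm w}(R).$$

For unconstrained inputs, $R_\infty=\log\dim\operatorname{span}\{\rho_x\}$.

Let $R_1\le R_2$ be the left and right derivatives of $\Lambda$ at $1/2$. The random-coding exponent is the supremum restricted to $s\le1/2$. By convexity, **random coding is optimal if and only if $R\le R_2$**. For $R\le R_1$, the exponents equal the strong converse exponent of channel coding [14, 15].

**Example.** Take the binary symmetric channel with crossover probability $z\in(0,\frac12)$. Put $\eta=1-2z$, and let $h$ be the binary entropy, with inverse valued in $[0,\frac12]$. Then
$$R_1=\log2-h\Big(\frac{z^2}{z^2+(1-z)^2}\Big),\qquad R_2=h\Big(\frac{\eta^2}{1+\eta^2}\Big),$$
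$$E^{\rm w}(R)=\begin{cases}D\big(h^{-1}(\log2-R)\,\|\,z\big),&\log2-h(z)\le R\le R_1,\\ \frac12\big(R-\log(1+\eta^2)\big),&R_1\le R\le R_2,\\ h^{-1}(R)\log(1/\eta),&R_2\le R<\log2.\end{cases}$$
The function $E^{\rm u}$ agrees with $E^{\rm w}$ up to $R=h(\eta/(1+\eta))$ and equals $R-\log(1+\eta)$ afterwards.

For $z=1/4$ and $R$ increasing to one bit, the weighted and uniform exponents tend to $0.5$ and $0.415$ bits. Random coding gives $0.339$, and the high-rate constructions of [1] give $0$.

### 1.4 Product targets

With $t$ ranging over distributions on $\operatorname{supp}P$, put
$$\mathcal E_P^{\rm w}(R)=\inf_t\{D(t\|P)+E^{\rm w}(R,t)\},$$
$$\mathcal E_P^{\rm u}(R)=\inf_t\sup_{0\le s\le1}\{(1-s)D(t\|P)+sR-\Lambda(s,t)\}.$$

**Theorem 2.** For $R>0$ and $\bullet\in\{{\rm u},{\rm w}\}$,
$$\liminf_n-\tfrac1n\log\Delta^\bullet(P^{\otimes n},M_n)\ge\mathcal E_P^\bullet(R).$$
Both bounds are at least the i.i.d. random-coding exponent. For a DMC they are also at least the corresponding high-rate bounds of [1].

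At each of its continuity points, $\mathcal E^{\rm w}_P$ is the exact exponent of $\max_\mu\Delta^{\rm w}(\mu,M_n)$, where $\mu$ ranges over inputs whose type has the same law as under $P^{\otimes n}$.

We do not determine the exponent of one prescribed product target. That is a different problem, even at low rates and when the target determines its input.

**Proposition 3.** Let $\frac12\log2<R<\frac43\log2-\log\frac32$. There is an additive-noise DMC on four letters, with invertible matrix and with $R<R_1$, having the following property. Uniform codes of size at most $e^{nR}$ approximate the uniform output with an exponent strictly larger than the random-coding exponent, which here equals $E^{\rm w}(R)$.

### 1.5 Method

For achievability at high rates, we repeatedly remove a fraction of the codewords while preserving the leading singular directions of the channel. This is linear-algebraic rounding in the style of Beck and Fiala [16]. A related idea is used in kernel quadrature [17].

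For the converse, we minimize a Schatten norm over $\sigma$, as in Lewis's change of density [18]. The first-order condition produces many independent directions that survive the channel. These give identification codes, and the counting argument of [2] gives the resolvability converse.

## 2. Tools

We use the following published results.

**Fact A** (Cheng–Gao [11]). Let $0<s<\frac12$ and $\alpha=1/(1-s)$. If $q$ is the empirical distribution of $M$ independent samples from $\mu$, then $\mathbb E\,d(\mu,q)\le M^{-s}e^{sI_\alpha(\mu)}$, where
$$I_\alpha(\mu)=\inf_\sigma\frac1{\alpha-1}\log\sum_x\mu(x)e^{(\alpha-1)D_\alpha(\rho_x\|\sigma)}.$$

**Fact B** (Mosonyi–Ogawa [15, Theorem IV.1 and Section IV.C]; see [14] for DMCs). The function $f(s)=s\chi_{1/(1-s)}(P)$ is convex on $(0,1)$. The strong converse exponent of constant-composition channel coding at rate $r$, with compositions tending to $P$, is $\sup_{0<s<1}\{sr-f(s)\}$.

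Taking $r$ to be a subgradient of $f$ at $s$ gives the form we need. For every $\zeta>0$ there is a constant-composition code, of composition within $\zeta$ of $P$, whose length $k$, size $m$ and average success probability $P_c$ satisfy
$$m^sP_c\ge e^{k(f(s)-\zeta)}.$$

**Fact C** (Tropp [19]). Let $F_j$ be Hermitian $D\times D$ matrices with $\sum F_j^2\le I$, and let $\xi_j$ be independent fair signs. Then $\Pr\{\|\sum\xi_jF_j\|_\infty>b\}\le2De^{-b^2/2}$.

We also use Hölder's inequality for Schatten quasi-norms, and the inequality $\|X+Y\|_\beta^\beta\le\|X\|_\beta^\beta+\|Y\|_\beta^\beta$ for $0<\beta\le1$ [20]. Since $\|\sigma^{1/4}\|_4=1$, Hölder's inequality gives
$$\|W(\sqrt\pi\,v)\|_1\le\|K_{\pi,\sigma}v\|_2.\tag{1}$$
Taking $v=\sqrt\pi$ shows that $\|K_{\pi,\sigma}\|_p\ge\|K_{\pi,\sigma}\|_\infty\ge1$. Hence $\Lambda\ge0$.

The function $\Lambda(s,\cdot)$ is upper semicontinuous, being an infimum of continuous functions. It is at most the unconstrained $\Lambda(s)$; for $s\ge\frac12$, let $\pi\to P$.

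Finally, $\nu=(n+1)^{|\mathcal X|}$ bounds the number of $n$-types, and
$$\nu^{-1}e^{-nD(t\|\pi)}\le\pi^{\otimes n}(T_t)\le e^{-nD(t\|\pi)}.\tag{2}$$

## 3. Achievability

In the next lemma, $K$ is formed for the channel whose input alphabet is $S$.

**Lemma 4.** Let $S\subseteq\mathcal X^n$ and $s>0$. Fix a state $\sigma>0$ on $\mathcal H^{\otimes n}$, and put $\Gamma=\max_{\pi\in\mathcal P(S)}\|K_{\pi,\sigma}\|_{1/s}$. Then
$$\Delta^{\rm w}(S,M)\le3^{s+1}\,\Gamma M^{-s}\log|S|.$$
If $s\le1$, the same bound holds for $\Delta^{\rm u}(S,M)$.

*Proof.* Let $\pi\in\mathcal P(S)$ have support size $m\ge2$, and put $k=\lfloor m/2\rfloor\ge m/3$. The $k$-th singular value of $K_{\pi,\sigma}$ is at most $\Gamma k^{-s}$.

Let $U_\pi$ be the space of functions $u$ on $\operatorname{supp}\pi$ such that $\sum\pi u=0$ and $\sqrt\pi\,u$ is orthogonal to the first $k-1$ right singular vectors. It has codimension at most $k$. By (1),
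$$\|W(\pi u)\|_1\le3^s\Gamma m^{-s}\qquad\text{for }u\in U_\pi,\ \|u\|_\infty\le1.\tag{3}$$

*Thinning.* A vertex $u$ of $U_\pi\cap[-1,1]^m$ has at least $m-k\ge m/2$ coordinates equal to $\pm1$. After a change of sign, at least $m/4$ of them equal $-1$. So $\pi(1+u)$ is a distribution with support size at most $3m/4$.

Start from the target and repeat this step while $m>M$. There are at most $4\log|S|$ steps. By (3), each changes the output by at most $3^s\Gamma M^{-s}$ in trace norm. This proves the first claim.

*Rounding.* Let $q$ be the resulting distribution, and let $\theta$ be the fractional part of $Mq$. Put $m=|\operatorname{supp}\theta|\le M$. Since $\sum\theta$ is an integer, $m\ne1$.

If $m\ge2$, let $\pi$ be uniform on $\operatorname{supp}\theta$, and take a vertex $u$ of $\{u\in U_\pi:0\le\theta+u\le1\}$. Then $q+u/M$ is a distribution, and $Mq+u$ has at most $m/2$ fractional entries. By (3) and $s\le1$,
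$$\|W(u/M)\|_1\le\frac mM\,3^s\Gamma m^{-s}\le3^s\Gamma M^{-s}.$$
After at most $2\log|S|$ such steps we have a uniform code. Adding the errors proves the second claim. ∎

Below, $\operatorname{poly}(n)$ may depend on $s$ and $|\mathcal X|$, but not on $t$ or $M$.

**Lemma 5.** For every $s\ge0$, every $n$-type $t$ and every $M$,
$$\Delta^{\rm w}(T_t,M)\le\operatorname{poly}(n)\,M^{-s}e^{n\Lambda(s,t)}.$$
If $s\le1$, the same bound holds for $\Delta^{\rm u}(T_t,M)$.

*Proof.* The case $s=0$ is trivial. For $0<s<\frac12$, use Fact A: product states $\sigma^{\otimes n}$ show that $I_\alpha(\mu)\le n\chi_\alpha(t)$ for all $\mu\in\mathcal P(T_t)$.

Let $s\ge\frac12$ and $p=1/s\le2$. Fix $\pi>0$ and $\sigma$, and write $K=K_{\mu,\sigma^{\otimes n}}$. The operator $KK^*$ is linear and increasing in $\mu$. So $\|K\|_p^p=\operatorname{tr}(KK^*)^{p/2}$ is concave and increasing in $\mu$. It is also invariant under permutations of the $n$ positions.

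Its maximum over $\mathcal P(T_t)$ is therefore attained at the uniform distribution. By (2), that distribution is at most $\nu e^{nD(t\|\pi)}\pi^{\otimes n}$ pointwise. Since $K_{\pi^{\otimes n},\sigma^{\otimes n}}=K_{\pi,\sigma}^{\otimes n}$, we get
$$\Gamma\le\nu^{1/2}e^{nD(t\|\pi)/2}\|K_{\pi,\sigma}\|_p^n.$$
Apply Lemma 4 and take the infimum over $\pi$ and $\sigma$. ∎

Now let $\mu\in\mathcal P(\mathcal X^n)$, $w_t=\mu(T_t)$ and $M\ge\nu$. Approximating each type separately gives
$$\Delta^{\rm w}(\mu,M)\le\sum_tw_t\,\Delta^{\rm w}(T_t,\lfloor M/\nu\rfloor).\tag{4}$$
For uniform codes, give type $t$ exactly $M_t=\lfloor Mw_t\rfloor$ codewords, except that one type of largest weight also receives the remainder. Then $M_t/M\le\nu w_t$ for all $t$, and
$$\Delta^{\rm u}(\mu,M)\le\frac\nu M+\sum_{t:M_t\ge1}\frac{M_t}M\,\Delta^{\rm u}(T_t,M_t).\tag{5}$$
By Lemma 5, the terms of type $t$ in (4) and (5) are at most, respectively,
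$$\operatorname{poly}(n)\,w_tM^{-s}e^{n\Lambda(s,t)}\quad(s\ge0),\qquad\operatorname{poly}(n)\,w_t^{1-s}M^{-s}e^{n\Lambda(s,t)}\quad(0\le s\le1).\tag{6}$$

For unconstrained inputs, use (4)–(6) and $0\le\Lambda(s,t)\le\Lambda(s)$. For composition $P$, use Lemma 5 and upper semicontinuity. In both cases, whenever $\frac1n\log M\to R>0$,
$$\liminf_n-\tfrac1n\log\Delta^\bullet(S_n,M)\ge E^\bullet(R),\qquad\bullet\in\{{\rm u},{\rm w}\}.\tag{7}$$

## 4. Two counting lemmas

Call $\mu_1,\dots,\mu_L$ *$\gamma$-separated* if $d(\mu_i,\mu_j)\ge\gamma$ for $i\ne j$. The inputs of an identification code with advantage $\gamma$ are $\gamma$-separated.

**Lemma 6.** Suppose $\mu_1,\dots,\mu_L\in\mathcal P(\mathcal X^n)$ are $\gamma$-separated and $L>(|\mathcal X|^n(2^{n^2}+1))^M$. Then
$$\gamma\le2\max_i\Delta^{\rm w}(\mu_i,M)+M2^{-n^2}.$$

*Proof.* Describe an optimal code for each $\mu_i$ by its $M$ words and their weights, rounded down to multiples of $2^{-n^2}$. Two of the codes have the same description. Their distance is at most $M2^{-n^2}$, and the triangle inequality finishes the proof. ∎

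Apply this with $L=L_n$ and $M=\lfloor e^{nR}/n^3\rfloor$. By (7),
$$\liminf_n-\tfrac1n\log\operatorname{Adv}(S_n,L_n)\ge E^{\rm w}(R).\tag{8}$$

**Lemma 7.** There is a constant $c>0$, depending only on the channel, with the following property. If $S\subseteq\mathcal X^n$ and $\mathcal P(S)$ contains a $\gamma$-separated family of size $L\ge2$, with $\gamma>0$, then
$$\Delta^{\rm u}(S,M)\ge\frac{\gamma\theta}2,\qquad\text{where }\theta=\min\Big\{1,\frac{c\log L}{n^2M}\Big\}.$$

*Proof.* Choose $y\in S$ maximizing $\sum_j\operatorname{tr}\rho_{y_j}^2$. Let $O$ be the sum over $j$ of $\rho_{y_j}$ acting on the $j$-th tensor factor, so that $0\le O\le nI$. For $x\in S$, the choice of $y$ gives
$$\operatorname{tr}O(\rho_y-\rho_x)\ge\tfrac12\sum_j\|\rho_{y_j}-\rho_{x_j}\|_2^2\ge c_0\,\mathbf 1\{\rho_x\ne\rho_y\},$$
where $c_0>0$ depends only on the channel.

The targets $(1-\theta)\mathbf 1_y+\theta\mu_i$ are $\theta\gamma$-separated. Suppose each has a uniform code $q_i$ at distance less than $\theta\gamma/2$. Then the states $W(q_i)$ are distinct, and $d(q_i,\mathbf 1_y)\le2\theta$.

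Testing with $O$ shows that at most $2n\theta M/c_0$ of the $M$ codewords of $q_i$ have output different from $\rho_y$. These codewords determine $W(q_i)$. Hence
$$L\le(|\mathcal X|^n+1)^{2n\theta M/c_0},$$
which is false for $c=c_0/(4\log(|\mathcal X|+1))$. ∎

## 5. Systems and identification codes

An *$(N,\varepsilon)$-system* on $S\subseteq\mathcal X^n$, with $\varepsilon>0$, consists of real functions $a_1,\dots,a_N$ on $S$ and Hermitian operators $F_1,\dots,F_N$ such that
$$\sum_x\Big(\sum_ja_j(x)^2\Big)^{1/2}\le1,\qquad\sum_jF_j^2\le I,\tag{9}$$
$$\operatorname{tr}W(a_i)F_j=\frac\varepsilon N\,\mathbf 1\{i=j\}.$$

We need three elementary properties.

1. Conditions (9) persist when either family is multiplied by a real matrix of operator norm at most 1. In particular $\|\sum c_jF_j\|_\infty\le\|c\|_2$ for real $c$. Therefore $\varepsilon=\sum_x\operatorname{tr}\rho_x\sum_ja_j(x)F_j\le1$.
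2. Suppose two families satisfy (9), and the matrix $(\operatorname{tr}W(a_i)F_j)$ has $N$-th largest singular value $g_N>0$. Then an $(N,Ng_N)$-system exists, by property 1 and the singular value decomposition.
3. The tensor product of an $(N,\varepsilon)$-system and an $(N',\varepsilon')$-system is an $(NN',\varepsilon\varepsilon')$-system. Every single word carries a $(1,1)$-system.

**Lemma 8.** An $(N,\varepsilon)$-system on $S$ with $N\ge2$ yields an identification code on $S$ with at least $\frac12e^{(N-1)/8}$ messages and advantage at least $\varepsilon/(16b^2)$. Here
$$b^2=2\log\big(4|\mathcal X|^n+4(\dim\mathcal H)^n\big)=O(n).$$

*Proof.* Rotate both families by the same orthogonal matrix so that $\sum_xa_j(x)=0$ for $j\le N'=N-1$. Choose $\mu_0\in\mathcal P(S)$ with $\mu_0(x)\ge(\sum_ja_j(x)^2)^{1/2}$ for all $x$.

For $\xi\in\{\pm1\}^{N'}$, put $a_\xi=\sum\xi_ja_j$ and $F_\xi=\sum\xi_jF_j$. Call $\xi$ *good* if $|a_\xi|\le b\mu_0$ pointwise and $\|F_\xi\|_\infty\le b$. By Fact C, applied to $F_\xi$ and to each scalar $a_\xi(x)$, at least half of all $\xi$ are good.

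By Hoeffding's inequality, a fixed $\xi$ has $\langle\xi,\xi'\rangle>N'/2$ for at most a fraction $e^{-N'/8}$ of all $\xi'$. Greedy selection therefore gives at least $\frac12e^{N'/8}$ good vectors with pairwise inner products at most $N'/2$. For these vectors, define
$$\mu_\xi=\mu_0+\frac{a_\xi}b,\qquad D_\xi=\frac I2+\frac{F_\xi-\operatorname{tr}(W(\mu_0)F_\xi)\,I}{4b}.$$
Then $\mu_\xi\in\mathcal P(S)$, $0\le D_\xi\le I$, and
$$\operatorname{tr}W(\mu_{\xi'})D_\xi=\frac12+\frac{\varepsilon\langle\xi,\xi'\rangle}{4b^2N}.$$
The advantage is at least $\varepsilon N'/(8b^2N)\ge\varepsilon/(16b^2)$. ∎

The next lemma is the main step of the converse. It holds for every $s>0$.

**Lemma 9.** Let $p=1/s$, $\pi>0$ and $W(\pi)>0$. Then $\sigma\mapsto\|K_{\pi,\sigma}\|_p$ attains its minimum. At a minimizer, write $K=K_{\pi,\sigma}$ and take a singular value decomposition
$$Kv_j=\kappa_jY_j,\qquad\kappa_j>0,\quad j=1,\dots,\ell.$$
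Put $\lambda_j=\kappa_j^p/\|K\|_p^p$ and $\hat P(x)=\sum_j\lambda_jv_j(x)^2$.

For every $\zeta>0$ and all large $n$, there is an $n$-type $t$ with $\|t-\hat P\|_\infty\le\zeta$ and an $(N,\varepsilon)$-system on $T_t$ such that
$$\tfrac1n\log(N^s\varepsilon)\ge\log\|K\|_p+\tfrac12D(\hat P\|\pi)-\zeta.$$

*Proof.* **Step 1: the first-order condition.** The minimum exists because
$$\|K_{\pi,\sigma}\|_p\ge\|\sigma^{-1/4}W(\pi)\sigma^{-1/4}\|_2\ge\lambda_{\min}(W(\pi))\,\lambda_{\min}(\sigma)^{-1/2}.\tag{10}$$
We claim that a minimizer satisfies
$$\sum_j\lambda_jY_j^2=\sigma.\tag{11}$$

For an invertible operator $V$, put $K^Vv=V\,W(\sqrt\pi v)\,V^*$ and $c(V)=\operatorname{tr}(VV^*)^{-2}$. The polar decomposition gives
$$c(V)^{1/2}\|K^V\|_p=\|K_{\pi,\tau}\|_p,\qquad\tau=(V^*V)^{-2}/c(V).$$
So $\log\|K^V\|_p+\frac12\log c(V)$ is minimal at $V=\sigma^{-1/4}$.

Take $V=e^{\theta H}\sigma^{-1/4}$ with $H$ Hermitian, and differentiate at $\theta=0$. The derivative of $\frac12\log c(V)$ is $-2\operatorname{tr}H\sigma$.

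The kernel of $K^V$ does not depend on $\theta$. The Gram matrix of the vectors $K^Vv_j=\kappa_je^{\theta H}Y_je^{\theta H}$ equals $\operatorname{diag}(\kappa_j^2)$ at $\theta=0$. Its diagonal entries have derivatives $4\kappa_j^2\operatorname{tr}HY_j^2$. So the derivative of $\log\|K^V\|_p$ is $2\sum_j\lambda_j\operatorname{tr}HY_j^2$. The two derivatives cancel for every $H$, which proves (11).

**Step 2: tensor powers.** Let $K_n=K^{\otimes n}$ and $\sigma_n=\sigma^{\otimes n}$. For $J\in\{1,\dots,\ell\}^n$, let $\lambda_J,\kappa_J,v_J,Y_J$ be the corresponding products.

Let $A$ and $B$ be the linear maps with columns $A_J=\sqrt{\lambda_J}\,v_J$ and $B_J=\sqrt{\lambda_J}\,Y_J$. Then $\|A\|_2=\|B\|_2=1$. Row $x$ of $A$ has squared norm $\hat P^{\otimes n}(x)$, and $\sum_JB_J^2=\sigma_n$ by (11).

Put $\beta=1/(1+s)$, so that $\frac1\beta=\frac12+\frac1p+\frac12$. We have $B^*K_nA=\operatorname{diag}(\lambda_J\kappa_J)$ and $\lambda_J\kappa_J=\|K\|_p^n\lambda_J^{1+s}$. Hence
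$$\|B^*K_nA\|_\beta=\|K\|_p^n.\tag{12}$$

**Step 3: truncation.** Fix a small $\delta\in(0,\zeta)$, and let $h_\sigma=-\operatorname{tr}\sigma\log\sigma$. Let $\Pi$ be the spectral projection of $\sigma_n$ for the interval $[e^{-n(h_\sigma+\delta)},e^{-n(h_\sigma-\delta)}]$, and let $B'$ have columns $\Pi B_J\Pi$.

Let $A^t$ be $A$ with the rows outside $T_t$ set to zero. Let $A'$ be the sum of the $A^t$ over types with $\|t-\hat P\|_\infty\le\delta$. By the law of large numbers, $\|A-A'\|_2\to0$ and
$$\|B-B'\|_2^2\le2\sum_J\operatorname{tr}(I-\Pi)B_J^2=2\operatorname{tr}(I-\Pi)\sigma_n\to0.$$
Hölder's inequality now gives
$$\|B^*K_nA-B'^*K_nA'\|_\beta=o(\|K\|_p^n).$$
By (12) and the $\beta$-triangle inequality, for large $n$ some type $t$ with $\|t-\hat P\|_\infty\le\delta$ satisfies
$$\|B'^*K_nA^t\|_\beta\ge(2\nu)^{-1/\beta}\|K\|_p^n.\tag{13}$$

**Step 4: the system.** For $x\in T_t$, define
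$$a_J(x)=e^{nD(t\|\pi)/2}\sqrt{\pi^{\otimes n}(x)}\,A_J(x),\qquad F_J=e^{-n\delta/2}\,\sigma_n^{-1/4}\Pi B_J\Pi\,\sigma_n^{-1/4}.$$
The first condition in (9) follows from the Cauchy–Schwarz inequality, (2) and $\|A\|_2=1$. For the second, use $\Pi\sigma_n^{-1/2}\Pi\le e^{n(h_\sigma+\delta)/2}I$ and $\sum_JB_J^2=\sigma_n$:
$$\sum_JF_J^2\le e^{-n\delta}e^{n(h_\sigma+\delta)/2}\,\Pi\sigma_n^{1/2}\le I.$$

The matrix $G$ with entries $G_{JJ'}=\operatorname{tr}W(a_{J'})F_J$ equals $e^{n(D(t\|\pi)-\delta)/2}B'^*K_nA^t$. Let $g_1\ge g_2\ge\dots$ be its singular values. There are $\ell^n$ of them, so
$$\|G\|_\beta^\beta\le(1+n\log\ell)\max_NNg_N^\beta.$$
For a maximizing $N$, property 2 gives a system with
$$N^s\varepsilon=N^{1+s}g_N\ge(1+n\log\ell)^{-1/\beta}\|G\|_\beta.$$
Combine this with (13) and take $\delta$ small. ∎

For $s<\frac12$ we will apply Lemma 9 to a channel code, regarded as a channel whose inputs are the messages.

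**Lemma 10.** Suppose $m$ equiprobable states can be decoded with average success probability $P_c$. Let $\pi$ be uniform and $0<s<\frac12$. Then $\|K_{\pi,\sigma}\|_{1/s}\ge m^sP_c$ for every $\sigma$.

*Proof.* Let $(D_i)$ be the decoding measurement. Since $0\le D_i\le I$, we have $\|\sigma^{1/4}D_i\sigma^{1/4}\|_2^2\le\operatorname{tr}\sigma D_i$. By the Cauchy–Schwarz inequality,
$$mP_c=\sum_i\operatorname{tr}\rho_iD_i\le\Big(\sum_i\|\sigma^{-1/4}\rho_i\sigma^{-1/4}\|_2^2\Big)^{1/2}\Big(\sum_i\operatorname{tr}\sigma D_i\Big)^{1/2}\le\sqrt m\,\|K_{\pi,\sigma}\|_2.$$
The rank of $K_{\pi,\sigma}$ is at most $m$, and $1/s>2$. So $\|K_{\pi,\sigma}\|_{1/s}\ge m^{s-1/2}\|K_{\pi,\sigma}\|_2\ge m^sP_c$. ∎

## 6. Proof of Theorem 1

Fix $0<\delta<\frac12$. For unconstrained inputs, call every system *admissible*. For composition $P$, call a system admissible if it lives on one type class $T_t$ with $(1-\delta)t\le P$ pointwise. Tensor products of admissible systems are admissible. Put
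$$\psi_\delta(s)=\sup\tfrac1k\log(N^s\varepsilon),$$
where the supremum is over admissible $(N,\varepsilon)$-systems of all block lengths $k$.

**Step 1: $\psi_\delta\ge\Lambda$.** For $s=0$, use a single word.

For $s>0$ we apply Lemma 9 after deleting letters of probability zero and restricting $\mathcal H$ to the joint support of the remaining states. This does not decrease the infima defining $\Lambda$: a restricted pair $(\pi,\sigma)$ can be approximated by perturbing first $\sigma$ and then $\pi$. A system for the restricted channel extends by zero to the original channel.

*Case $s<\frac12$.* Take a code from Fact B over the alphabet $\operatorname{supp}P$. For unconstrained inputs, $P$ is arbitrary. Apply Lemmas 9 and 10 to this code. We obtain systems on strings of $n$ messages with
$$N^s\varepsilon\ge(m^sP_c)^ne^{-n\zeta}.$$
Push the functions $a_j$ forward from message strings to words of length $nk$. This preserves (9), by the triangle inequality. All resulting words have the composition of the code, so the system is admissible for small $\zeta$. Let $\zeta\to0$.

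*Case $s\ge\frac12$, unconstrained.* Apply Lemma 9 to an arbitrary $\pi$ and use $D(\hat P\|\pi)\ge0$.

*Case $s\ge\frac12$, composition $P$.* After the restriction, $P>0$. The expression
$$\log\|K_{\pi,\sigma}\|_{1/s}+\tfrac12\sum_xP(x)\log\frac{P(x)}{\pi(x)}\tag{14}$$
attains its minimum. Indeed, the first term is nonnegative, so $\pi$ is bounded below on each sublevel set. Then (10) bounds $\sigma$ below.

Expression (14) is invariant under scaling $\pi$. We may therefore replace the minimizer $\pi$ by $\pi e^{\theta g}$, for any real function $g$, and differentiate at $\theta=0$. This replaces $KK^*$ by $Ke^{\theta g}K^*$, whose range is constant. The derivative is
$$\tfrac12\sum_xg(x)\big(\hat P(x)-P(x)\big).$$
It vanishes for every $g$, so $\hat P=P$. Lemma 9 then gives admissible systems approaching the minimum of (14).

**Step 2: from systems to codes.** Take an admissible $(N,\varepsilon)$-system of length $k$, and form its tensor power of order $\lfloor(1-2\delta)n/k\rfloor$. For large $n$ we can append one fixed word so that the result lives on $S_n$. For composition $P$, this holds because $(1-2\delta)t\le P_n$ for large $n$.

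By Lemma 8, whenever $0<r<(1-2\delta)k^{-1}\log N$,
$$\limsup_n-\tfrac1n\log\operatorname{Adv}\big(S_n,\lceil\exp(e^{nr})\rceil\big)\le(1-2\delta)\,k^{-1}\log(1/\varepsilon).\tag{15}$$

Comparing (15) with (8) gives $(1-2\delta)k^{-1}\log(N^s\varepsilon)\le\Lambda(s)$ when $N\ge2$. This is trivially true when $N=1$. Thus
$$(1-2\delta)\psi_\delta\le\Lambda\le\psi_\delta.$$
Each $\psi_\delta$ is a supremum of affine functions of $s$. Letting $\delta\to0$ shows that $\Lambda$ is convex.

**Step 3: convex duality.** Let $\mathcal K_\delta\subseteq\mathbb R^2$ be the closure of the set of pairs $(r,e)$ such that some admissible system has
$$r\le k^{-1}\log N,\qquad e\ge k^{-1}\log(1/\varepsilon).$$
This set is convex. Given systems of lengths $k$ and $k'$, the tensor product of $k'$ copies of the first and $k$ copies of the second realizes the midpoint.

So $\mathcal K_\delta$ is the epigraph of a closed, convex, nonnegative, nondecreasing function. The conjugate of this function is $\psi_\delta(s)$ for $s\ge0$ and $+\infty$ for $s<0$. By the Fenchel–Moreau theorem, the function equals $\sup_{s\ge0}\{sr-\psi_\delta(s)\}$. By Step 1, this is at most $E^{\rm w}(r)$. Hence
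$$(r',E^{\rm w}(r'))\in\mathcal K_\delta\qquad\text{for all }r'<R_\infty.$$

Let $0<r<r'<R_\infty$. For small $\delta$ there is therefore an admissible system with
$$(1-2\delta)k^{-1}\log N>r,\qquad k^{-1}\log(1/\varepsilon)\le E^{\rm w}(r')+\delta.$$
Apply (15), let $\delta\to0$, and let $r'\downarrow r$. The convex function $E^{\rm w}$ is continuous below $R_\infty$, so
$$\limsup_n-\tfrac1n\log\operatorname{Adv}\big(S_n,\lceil\exp(e^{nr})\rceil\big)\le E^{\rm w}(r)\qquad(0<r<R_\infty).\tag{16}$$

**Step 4: part (b).** If $R>R_\infty$, then (7) and (8) show that both limits are infinite.

If $R<R_\infty$, then (8) and (16) give the identification exponent. For $r\in(R,R_\infty)$, apply Lemma 6 with $M=M_n$ to the codes in (16). This gives
$$\limsup_n-\tfrac1n\log\Delta^{\rm w}(S_n,M_n)\le E^{\rm w}(r).$$
Let $r\downarrow R$ and combine with (7).

**Step 5: part (a).** Lemma 7 and (16) give
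$$\limsup_n-\tfrac1n\log\Delta^{\rm u}(S_n,M_n)\le E^{\rm w}(r)+R-r\tag{17}$$
for $0<r\le R$ with $r<R_\infty$.

Inequality (17) also holds for $r=0$, where $E^{\rm w}(0)=0$. Indeed, for large $n$, the set $S_n$ contains two words whose first letters have different outputs. Lemma 7 then applies with $L=2$ and constant $\gamma$. By monotonicity of $E^{\rm w}$, (17) holds for every $r\in[0,R]$.

Let $r_1\ge0$ be the left derivative of $\Lambda$ at 1. If $R\le r_1$, convexity gives $E^{\rm w}(R)=E^{\rm u}(R)$, and we take $r=R$. If $R>r_1$, we take $r=r_1$. Then $E^{\rm w}(r_1)=r_1-\Lambda(1)$, so the right side of (17) is $R-\Lambda(1)\le E^{\rm u}(R)$. Together with (7), this proves (a).

**Step 6: the value of $R_\infty$.** Consider unconstrained inputs, and let $\ell=\dim\operatorname{span}\{\rho_x\}$. Taking $\sigma$ maximally mixed gives $\Lambda(s)\le s\log\ell+O(1)$ as $s\to\infty$.

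For uniform $\pi$, the $\ell$ nonzero singular values of $K_{\pi,\sigma}$ are bounded below uniformly in $\sigma$, because $\|\sigma^{-1/4}X\sigma^{-1/4}\|_2\ge\|X\|_2$. Hence $\Lambda(s)=s\log\ell+O(1)$, and $R_\infty=\log\ell$. ∎

## 7. Product targets

### Proof of Theorem 2

*Achievability.* Apply (4) or (5) to $\mu=P^{\otimes n}$, for which $w_t\le e^{-nD(t\|P)}$. There are at most $\nu$ terms. Along a subsequence realizing the lower limit, we may assume that the type of the largest term converges to some $t$.

Apply (6) to that term for each fixed $s$, and use upper semicontinuity of $\Lambda(s,\cdot)$. Taking the supremum over $s$ gives the stated bounds. The term $\nu/M_n$ in (5) is harmless, because the choice $t=P$ shows that $\mathcal E_P^{\rm u}(R)\le R$.

*Comparison with random coding.* For $0<s<\frac12$ and $\alpha=1/(1-s)$, the Gibbs variational inequality gives
$$s\chi_\alpha(t)-(1-s)D(t\|P)\le sI_\alpha(P).$$
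So $\mathcal E^{\rm w}_P(R)\ge\mathcal E^{\rm u}_P(R)\ge\sup_{0<s<1/2}s(R-I_\alpha(P))$, which is the random-coding exponent [9, 12].

*Comparison with [1].* For a DMC we have $\Lambda(s,t)\le sH(t)$, where $H$ is Shannon entropy. To see this, take $\sigma=W(t)$, treating zeros by approximation.

For $s<\frac12$, use $\rho_x\le\sigma/t(x)$. For $s\ge\frac12$, take the unnormalized weight $\pi=t^{1+2s}$ in (14). By the Cauchy–Schwarz inequality, $K_{t,\sigma}$ is a contraction. Hence $\|K_{\pi,\sigma}\|_{1/s}\le\|\operatorname{diag}(t^s)\|_{1/s}=1$, while the second term of (14) equals $sH(t)$.

It follows that
$$\mathcal E_P^{\rm w}(R)\ge\inf_{t:H(t)\ge R}D(t\|P),\qquad\mathcal E_P^{\rm u}(R)\ge\min_t\big\{D(t\|P)+|R-D(t\|P)-H(t)|^+\big\}.$$
These are the variational forms of the bounds in [1].

*Exactness.* Let $R'>R$, and take $t$ with $D(t\|P)+E^{\rm w}(R',t)<\infty$. Choose types $t_n\to t$ supported in $\operatorname{supp}P$, and fix $r\in(R,R')$.

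By (16), there are $\lceil\exp(e^{nr})\rceil$ distributions on $T_{t_n}$ with separation at least $e^{-n(E^{\rm w}(R',t)+o(1))}$. Substitute each of them for the conditional law of $P^{\otimes n}$ on $T_{t_n}$. This preserves the law of the type. It multiplies the separation by $P^{\otimes n}(T_{t_n})=e^{-n(D(t\|P)+o(1))}$.

Lemma 6, followed by the infimum over $t$, bounds the exponent above by $\mathcal E_P^{\rm w}(R')$. Let $R'\downarrow R$. ∎

### Proof of Proposition 3

Let the input be $(u,b)\in\mathbb Z_2^2$. With probability $(1+\eta)/2$ the output is $(u,b)$. Otherwise it is $(u+1,b')$, where $b'$ is a fresh fair bit. The channel matrix has eigenvalues $1,\eta,\frac{1+\eta}2,\frac{1+\eta}2$, so it is invertible for $\eta>0$.

By symmetry, the uniform input attains the Rényi capacities, so $\Lambda(s)=sI_{1/(1-s)}(\text{uniform})$ for $s\le\frac12$. As $\eta\to0$, this function converges on $[0,\frac12]$, together with its derivative, to
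$$\Lambda_0(s)=(1-s)\log\frac{1+2^{s/(1-s)}}2.$$
The endpoints of the stated interval are $\Lambda_0'(0)$ and $\Lambda_0'(\frac12)$. So $R<R_1$ for small $\eta$, and the random-coding exponent tends to
$$e_0=\max_{0\le s\le1/2}\{sR-\Lambda_0(s)\}.$$
This maximum is attained at some $s>0$.

The binary erasure channel with erasure probability $\frac12$ and uniform input has random-coding exponent
$$e_1(R)=\max_{0\le s\le1/2}\Big\{sR-\log\frac{1+2^s}2\Big\}.$$
Strict Jensen's inequality gives $\log\frac{1+2^s}2<\Lambda_0(s)$ for $s>0$. Hence $e_1(R)>e_0$. Fix $r>0$ with $e_1(R-r)>e_0$.

Choose $u^n$ and $b^n$ independently from two codes.

- Take $b^n$ from a uniform code of size $\lfloor e^{n(R-r)}\rfloor$ given by Fact A, for the erasure channel with erasure probability $(1-\eta)/2$.
- Take $u^n$ uniformly from a linear code $C$ with $|C|\le e^{nr}$ and dual distance at least $\theta n$. The Gilbert–Varshamov bound provides such codes, with $\theta=\theta(r)>0$.

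Given $u^n$, the output is a randomized function of the erasure-channel output for $b^n$. So replacing $b^n$ by a uniform word changes the output by at most the erasure-channel error. The exponent of that error tends to at least $e_1(R-r)$ as $\eta\to0$.

After this replacement, the second output component is uniform and independent of the first. By Parseval's identity, the $\ell_1$ distance of the first component from uniform is at most
$$\Big(\sum_{0\ne w\in C^\perp}\eta^{2|w|}\Big)^{1/2}\le2^{n/2}\eta^{\theta n}.$$
The exponent of this bound tends to infinity as $\eta\to0$. For small $\eta$, the product code therefore beats the random-coding exponent. ∎

## 8. Classical channels and the binary example

For a DMC, $\sigma$ may be taken diagonal. For $\chi_\alpha$ this follows from data processing. For $K$, let $X$ be real and diagonal, let $Q$ be the diagonal part of $\sigma$, and put $F=XQ^{-1}$. Then
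$$\|\sigma^{1/4}F\sigma^{1/4}\|_2^2\le\operatorname{tr}\sigma F^2=\operatorname{tr}XF.$$
The Cauchy–Schwarz inequality now gives $\operatorname{tr}X^2Q^{-1}\le\|\sigma^{-1/4}X\sigma^{-1/4}\|_2^2$. So replacing $\sigma$ by $Q$ does not increase any singular value of $K_{\pi,\sigma}$.

Now take the binary symmetric channel and $p=1/s\le2$.

For uniform $Q$, the quantity $\|K_{\pi,Q}\|_p^p$ is concave and symmetric in $\pi$. Its maximum is at uniform $\pi$, where the singular values are $1$ and $\eta$.

For uniform $\pi$ and arbitrary $Q$, we have $\kappa_1\ge1$ and $\kappa_1\kappa_2=\eta/(2\sqrt{Q(0)Q(1)})\ge\eta$. These imply $\kappa_1^p+\kappa_2^p\ge1+\eta^p$.

Therefore, for $s\ge\frac12$,
$$\Lambda(s)=s\log(1+\eta^{1/s})=\max_\omega\{s\,h(\omega)-\omega\log(1/\eta)\}.$$
For $s<\frac12$, symmetry gives
$$\Lambda(s)=s\log2+(1-s)\log\big(z^{1/(1-s)}+(1-z)^{1/(1-s)}\big)=\max_\tau\{s(\log2-h(\tau))-D(\tau\|z)\}.$$
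Taking Legendre transforms gives the formulas in Section 1.3.
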